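\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbf Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tube}{Tube}
\DeclareMathOperator{\gr}{gr}

\title{{\bf Asymptotic inclusions of Hecke algebra subfactors}\\
---A short proof of the fixed point splitting---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D. E. Evans and Y. Kawahigashi proved that the $M_\infty$-$M_\infty$
bimodules of the asymptotic inclusion for $SU(3)_{3k}$ form an orbifold
of pairs of primary fields, in which the fixed pair splits into three
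irreducible bimodules of equal dimension.

We obtain this theorem by comparing coefficients in one linear identity
in the tube algebra. The splitting comes down to the fact that $1+1+1$
is the only way to write $3$ as a sum of squares of positive integers.
One more short lemma gives the result for every $SU(n)_k$.
\end{abstract}

\section{Introduction}

To a hyperfinite II$_1$ subfactor $N\subset M$ of finite Jones index
\cite{J} and finite depth, A. Ocneanu attached the asymptotic inclusion
$M\vee(M'\cap M_\infty)\subset M_\infty$. Its $M_\infty$-$M_\infty$
bimodules form the quantum double of the system $\M$ of the $M$-$M$
bimodules, and the irreducible ones correspond to minimal central
projections of the tube algebra of $\M$.
(See \cite{O} and \cite[Chapter 12]{EK2}.)

For Wenzl's Hecke algebra subfactors \cite{W1}, the system $\M$ is the
grade $0$ part of the WZW-model $SU(n)_k$, and its braiding can be
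degenerate. Ocneanu found that an orbifold then appears for $n=2$.
Evans and Kawahigashi \cite{EK1} showed that for $n=3$ and level divisible
by $3$, the irreducible $M_\infty$-$M_\infty$ bimodules are labeled with
$\Z/3\Z$-orbits of pairs of primary fields, except that the bimodule
$X_{f,f}$ of the fixed pair splits into three irreducible bimodules of
equal dimension. This splitting is their main theorem
\cite[Theorem 5.10]{EK1}, and they conjectured its analogue for all $n$.
Their proof classifies the degenerate fields, multiplies elements of the
tube algebra to establish orthogonality and minimality, and then counts
paths on the two principal graphs with the Littlewood--Richardson rule.

More conceptual approaches are now available. Izumi \cite{I} treated
$SU(n)_k$ with sector theory. Sato \cite{S} generalized Izumi's argument,
showing that the Longo--Rehren subfactors of a system and of a minimal
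non-degenerate extension differ by a crossed product.
B\"ockenhauer, Evans and Kawahigashi \cite{BEK} obtained such orbifolds
from formulas for intertwiner spaces. In categorical terms, one can start
from the factorization of the double of a modular category \cite{Mu2},
pass to the grade $0$ part by \cite{GNN}, and split the fixed points with
the modularization theory of \cite{Br}, \cite{Mu1}.
In these approaches the work lies in finding the intertwiners between the
bimodules labeled with pairs, directly or through a structure theorem.

The proof below dispenses with that step. It uses no formula for
intertwiner spaces, no classification of the degenerate fields, no result
on the double of a non-degenerate system and no crossed product, and it
never multiplies two elements of the tube algebra.
We expand both sides of the identity $\sum p_{a,b}=n$ for the Ocneanu
elements in minimal central projections. This expresses the dimension of
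each irreducible bimodule as a sum of non-negative terms, one for each
orbit. For $n=3$, irreducibility, inequivalence, completeness and the
splitting can all be read off from this formula.

Neither the results nor the two basic identities are new. The identity
$\sum p_{a,b}=n$ and the invariance of $p_{a,b}$ along orbits occur, for
$n\mid k$, in \cite[Lemmas 3.10 and 3.8]{EK1}, the former adapted from a
computation of Ocneanu. We prove both here. Our contribution is the
observation that they suffice. Deducing a decomposition from a small sum
of squares is a familiar device in sector theory and in fixed point
resolution (cf.\ \cite{FSS}). The dimension formula has the same form as
the rule that a surjective tensor functor preserves the regular element up
to a scalar \cite[Section 8]{ENO}, but here surjectivity is a consequence
and not a hypothesis.

In Section \ref{tube}, we state the general correspondence between
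half-braidings, central projections and bimodules. It holds for systems
with or without a braiding, and it is the only result on quantum doubles
that we quote. Section \ref{dim} proves the dimension formula, and Section
\ref{su3} deduces the theorem of Evans and Kawahigashi.
Section \ref{sun} treats general $n$.

\section{Half-braidings and a tube algebra}
\label{tube}

Let $\M$ be the system of the irreducible $M$-$M$ bimodules of a subfactor
as above, with identity $0$. We write tensor products of objects by
juxtaposition and suppress associators. The dimension $d_x=[x]^{1/2}$ is
the square root of the Jones index, and $[\M]=\sum_{x\in\M}d_x^2$ is the
global index. The standard trace is normalized by $\Tr(1_X)=d_X$.
For irreducible $c$, we denote by $B(c,X)$ an orthonormal basis of
isometries in $\Hom(c,X)$.

A {\sl half-braiding} is a finite direct sum $X$ of elements of $\M$
together with unitaries $e_X(x)\in\Hom(Xx,xX)$ which are natural in $x$
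and satisfy $e_X(xy)=(1_x\otimes e_X(y))(e_X(x)\otimes1_y)$. Here $x,y$
run over direct sums of elements of $\M$. A morphism of half-braidings is
an element $t\in\Hom(X,Y)$ with
$e_Y(x)(t\otimes1_x)=(1_x\otimes t)e_X(x)$ for all $x\in\M$.
Every half-braiding is a direct sum of irreducible ones. Let $\D$ be a set
of representatives of the irreducible ones.

The tube algebra is a finite dimensional $C^*$-algebra with underlying
space
\[
\Tube\M=\bigoplus_{c,c',x\in\M}\Hom(cx,xc').
\]
Its unit is $\sum_c1_c$, placed in the summands with $x=0$.
For a half-braiding $X$, we set
\begin{equation}\label{chi}
\chi(X)=\sum_{c,x\in\M}\frac{d_x}{[\M]\,d_c}\sum_{v\in B(c,X)}
(1_x\otimes v^*)\,e_X(x)\,(v\otimes1_x)\in\Tube\M .
\end{equation}
This does not depend on the bases. Choosing bases adapted to a direct sum,
we get $\chi(X\oplus Y)=\chi(X)+\chi(Y)$.

The following is Ocneanu's theorem in the form given by Izumi.

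\begin{theorem}\label{OI}
\begin{enumerate}
\item The elements $z(Z)=d_Z\,\chi(Z)$, $Z\in\D$, are mutually orthogonal
minimal central projections of $\Tube\M$ with sum $1$.
\item If the fusion graph of $\M$ is connected, these projections label
the irreducible $M_\infty$-$M_\infty$ bimodules of the asymptotic
inclusion. The bimodule labeled with $z(Z)$ has dimension $d_Z$. On the
dual principal graph, it is joined to the odd vertex $c\in\M$ by
$\dim\Hom(c,Z)$ edges.
\end{enumerate}
\end{theorem}

Part 1 is \cite[Theorem 4.10]{I}, and the formula is also displayed in
\cite[Section 2.3]{GI}. For Part 2, see \cite[Theorem 12.28]{EK2} and
\cite[Section 4]{I}, whose settings are identified in \cite{Ma}.
We use the letter $Z$ also for the bimodule labeled with $z(Z)$.

\section{A dimension formula for $SU(n)_k$}
\label{dim}

Let $\cP$ be the set of all primary fields of $SU(n)_k$. They are labeled
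with the $n$-tuples $(\lambda_0,\dots,\lambda_{n-1})$ of non-negative
integers with sum $k$, and they are the irreducible objects of a unitary
modular tensor category \cite[Section 3.3]{BK}, \cite{W2}.
We denote the braiding by $\e(a,b)\in\Hom(ab,ba)$ and the monodromy by
$\mu(a,b)=\e(b,a)\e(a,b)$. We need three standard facts.

\begin{enumerate}
\item[(a)] The fusion rules are graded by
$\gr(\lambda)=\sum_i i\lambda_i\in\Z/n\Z$, and the grade $0$ part is the
system $\M$ of Wenzl's subfactor. As for any faithful grading,
$[\cP]=n[\M]$ \cite[Theorem 3.5.2]{EGNO}.
\item[(b)] The matrix $S_{ab}=[\cP]^{-1/2}\Tr(\mu(a,b)^*)$ is unitary.
For its columns $0$ and $x$, this says
$\sum_{b\in\cP}d_b\Tr(\mu(b,x)^*)=[\cP]\,\delta_{x,0}$.
\item[(c)] There is a field $\sigma$ of dimension $1$, a simple current,
whose fusion rotates the $n$-tuples by one step. We have
$\mu(\sigma,x)=\zeta^{\gr(x)}1_{\sigma x}$ for all $x\in\cP$, where
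$\zeta$ is a primitive $n$-th root of unity. (As $\sigma x$ is
irreducible, this is the relation $S_{\sigma x}=\zeta^{-\gr(x)}S_{0x}$.
See \cite[Section 5.5]{F}.)
\end{enumerate}

We assume $k\ge2$ and $(n,k)\ne(2,2)$, only so that Theorem \ref{OI} (2)
applies. Indeed, the paths of length $2$ between odd vertices of the fusion
graph are counted by multiplication by $\bigoplus_{a\in\M}a\bar a$. Under
our assumption the adjoint field $\theta$, which generates $\M$, is
contained in $\theta\bar\theta$, so the graph is connected.

Let $\Omega=\{(a,b)\in\cP\times\cP\mid\gr(a)+\gr(b)=0\}$. For any objects
$a,b,x$ of the model, set
\begin{equation}\label{e}
e_{a,b}(x)=(\e(a,x)\otimes1_b)(1_a\otimes\e(x,b)^*)
=\e(ab,x)\,(1_a\otimes\mu(b,x)^*).
\end{equation}
These unitaries are natural in $a,b,x$ and multiplicative in $x$, because
the braiding and its reverse are. So for $(a,b)\in\Omega$ they make $ab$ a
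half-braiding for $\M$, which we call $Y_{a,b}$. The {\sl Ocneanu element}
is
\[
p_{a,b}=d_ad_b\,\chi(Y_{a,b}).
\]
This is the element drawn in \cite[Figure 3]{EK1}. In that picture the two
loops give $d_ad_b$, the theta graph gives $\Tr(v^*v)=d_c$, and the killing
ring gives the sum over $x$ with the weights $d_x/[\M]$.

Let $m_{a,b}^Z$ be the multiplicity of $Z\in\D$ in $Y_{a,b}$. Additivity of
$\chi$ gives
\begin{equation}\label{expand}
p_{a,b}=\sum_{Z\in\D}\frac{m_{a,b}^Z\,d_ad_b}{d_Z}\,z(Z).
\end{equation}

\begin{lemma}\label{sum}
We have $\sum_{(a,b)\in\Omega}p_{a,b}=n\cdot1$ in $\Tube\M$.
\end{lemma}

\begin{proof}
Fix $c,x\in\M$. By (\ref{chi}), (\ref{e}) and the naturality
$(1_x\otimes v^*)\e(ab,x)=\e(c,x)(v^*\otimes1_x)$, the component of the
left hand side in $\Hom(cx,xc)$ is
\[
\frac{d_x}{[\M]}\,\e(c,x)\sum_{b\in\cP}d_b\,T_b,
\]
where
\[
T_b=\sum_{a\in\cP}\ \sum_{v\in B(c,ab)}\frac{d_a}{d_c}\,
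(v^*\otimes1_x)(1_a\otimes\mu(b,x)^*)(v\otimes1_x).
\]
We may sum over all $a,b\in\cP$ here, since $\Hom(c,ab)=0$ unless
$(a,b)\in\Omega$.

Let $r\in\Hom(0,\bar bb)$ be a standard duality morphism, so that
$r^*r=d_b$. By Frobenius reciprocity, we can take $B(c,ab)$ to consist of
\[
v=(d_c/d_a)^{1/2}\,(w^*\otimes1_b)(1_c\otimes r),\qquad w\in B(a,c\bar b).
\]
These are orthonormal because
$\Tr(v_1^*v_2)=(d_c/d_a)\Tr(w_1w_2^*)=d_c\,\delta_{w_1,w_2}$.
Substituting them and using $\sum_{a,w}ww^*=1_{c\bar b}$, we get
\[
T_b=1_c\otimes\bigl((r^*\otimes1_x)(1_{\bar b}\otimes\mu(b,x)^*)
(r\otimes1_x)\bigr)=\frac{\Tr(\mu(b,x)^*)}{d_x}\,1_{cx}.
\]
The last equality holds because the partial trace in the middle is an
endomorphism of the irreducible $x$, hence a scalar. By (b) and (a), the
component is therefore
$([\cP]/[\M])\,\delta_{x,0}\,\e(c,x)=n\,\delta_{x,0}\,1_c$.
\end{proof}

The group $\Z/n\Z$ acts on $\Omega$ by $(a,b)\mapsto(a\sigma,\sigma^{-1}b)$.

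\begin{lemma}\label{orbit}
Up to isomorphism, $Y_{a,b}$ depends only on the orbit of $(a,b)$.
\end{lemma}

\begin{proof}
Let $\tau=\sigma^j$ and $a,b,x\in\cP$. Each of $e_{a\tau,b}(x)$ and
$e_{a,\tau b}(x)$ moves $x$ past $b$, $\tau$ and $a$ in turn. They differ
only in the middle crossing, which is $\e(\tau,x)$ in the first and
$\e(x,\tau)^*$ in the second. So (c) gives
\begin{equation}\label{shift}
e_{a\tau,b}(x)=\zeta^{j\gr(x)}\,e_{a,\tau b}(x).
\end{equation}
The scalar is $1$ for $x\in\M$. Now replace $b$ with $\tau^{-1}b$.
\end{proof}

Let $L$ be a set of representatives of the orbits in $\Omega$, and let
$s_{a,b}$ be the order of the stabilizer of $(a,b)$. We now have the
dimension formula.

\begin{proposition}\label{formula}
For every $Z\in\D$, we have
\begin{equation}\label{key}
d_Z=\sum_{(a,b)\in L}m_{a,b}^Z\,\frac{d_ad_b}{s_{a,b}}.
\end{equation}
In particular, every $Z\in\D$ is contained in some $Y_{a,b}$.
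\end{proposition}

\begin{proof}
Insert (\ref{expand}) and $1=\sum_Zz(Z)$ in Lemma \ref{sum}. The
coefficient of $z(Z)$ gives
$n\,d_Z=\sum_{(a,b)\in\Omega}m_{a,b}^Z\,d_ad_b$. By Lemma \ref{orbit}, the
orbit of $(a,b)$ contributes $n/s_{a,b}$ equal terms.
\end{proof}

\section{Splitting of the fixed point --- $SU(3)_k$ case ---}
\label{su3}

Let $n=3$. If $3\mid k$, then $f=(k/3,k/3,k/3)$ is the only field fixed by
$\sigma$, and it has grade $0$. Otherwise no field is fixed. So every pair
in $\Omega$ other than $(f,f)$ has $s_{a,b}=1$, and we call such a pair
{\sl free}. We can now prove the main theorem.

\begin{theorem}[Evans--Kawahigashi]\label{main}
For the subfactor of $SU(3)_k$, the following is a complete list, without
repetition, of the irreducible $M_\infty$-$M_\infty$ bimodules of the
asymptotic inclusion.
\begin{enumerate}
\item The bimodules $Y_{a,b}$, of dimension $d_ad_b$, for the free pairs
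$(a,b)\in L$.
\item If $3\mid k$, three more bimodules $Z_0,Z_1,Z_2$, each of dimension
$d_f^2/3$.
\end{enumerate}
If $3\mid k$, we also have $p_{f,f}/3=z(Z_0)+z(Z_1)+z(Z_2)$. Thus the
bimodule $X_{f,f}$ corresponding to this central projection is the sum of
three irreducible bimodules of equal dimension.
\end{theorem}

\begin{proof}
Suppose that $Z\in\D$ is contained in $Y_{a,b}$ for a free pair
$(a,b)\in L$. Then $d_Z\le d_ad_b$, while the term of $(a,b)$ in
(\ref{key}) is already at least $d_ad_b$. Hence $Z$ is all of $Y_{a,b}$,
and every other term in (\ref{key}) vanishes. So the bimodules in Part 1
are irreducible and mutually inequivalent, and none is contained in
$Y_{f,f}$.

By Proposition \ref{formula}, there are no further elements of $\D$ if
$3\nmid k$. If $3\mid k$, the remaining ones are exactly the summands $Z$
of $Y_{f,f}$, and for them (\ref{key}) reads $d_Z=m_{f,f}^Z\,d_f^2/3$.
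Inserting this in $d_f^2=\sum_Zm_{f,f}^Z\,d_Z$, we get
\[
\sum_Z\bigl(m_{f,f}^Z\bigr)^2=3 .
\]
So there are exactly three such $Z$, each of multiplicity $1$ and of
dimension $d_f^2/3$. The formula for $p_{f,f}/3$ is now (\ref{expand}).
\end{proof}

The same proof, with $2=1+1$ in place of $3=1+1+1$, gives Ocneanu's
splitting for $SU(2)$. We also recover \cite[Corollary 5.11]{EK1}.

\begin{corollary}
Let $l=(k+1)(k+2)/2$. For $SU(3)_k$, the dual principal graph of the
asymptotic inclusion has $l^2/9$ even vertices if $3\nmid k$, and
$(l^2+26)/9$ even vertices if $3\mid k$.
\end{corollary}

\begin{proof}
We have $|\cP|=l$. Set $\delta=1$ if $3\mid k$ and $\delta=0$ otherwise.
For $j=1,2$, the sum $\sum_{a\in\cP}\zeta^{j\gr(a)}$ is the coefficient of
$t^k$ in $\prod_{i=0}^2(1-\zeta^it)^{-1}=(1-t^3)^{-1}$, which is $\delta$.
Hence
\[
|\Omega|=\frac13\sum_{j=0}^2\Bigl(\sum_{a\in\cP}\zeta^{j\gr(a)}\Bigr)^2
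=\frac{l^2+2\delta}3 .
\]
Theorem \ref{main} gives $|\D|=(|\Omega|-\delta)/3+3\delta=(l^2+26\delta)/9$.
\end{proof}

For example, we get $14$ vertices for $k=3$ and $90$ for $k=6$. For $k=3$,
we have $d_f=3$ and $ff=0\oplus\sigma\oplus\sigma^2\oplus f\oplus f$. The
three pieces have dimension $3$, so their underlying objects must be
$0\oplus\sigma\oplus\sigma^2$, $f$ and $f$. This agrees with the graph
drawn in \cite[Section 5]{EK1}.

\section{Splitting of the fixed points --- $SU(n)_k$ case ---}
\label{sun}

An integer $s\ge4$ is a sum of squares in more than one way, so for general
$n$ we need a lower bound on the number of summands. It comes from the
unitary that is usually attached to a fixed point in orbifold
constructions.

\begin{lemma}\label{lower}
For $(a,b)\in\Omega$, the half-braiding $Y_{a,b}$ has at least $s_{a,b}$
irreducible summands, counted with multiplicity.
\end{lemma}

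\begin{proof}
Put $j=n/s_{a,b}$ and $\tau=\sigma^j$. Since $\tau$ fixes $a$ and $b$, there
are unitaries $\alpha\in\Hom(a\tau,a)$ and $\beta\in\Hom(\tau b,b)$.
Consider the unitary $u=(\alpha\otimes1_b)(1_a\otimes\beta^*)\in\End(ab)$.
Naturality and (\ref{shift}) give
\[
e_{a,b}(x)\,(u\otimes1_x)=\zeta^{j\gr(x)}\,(1_x\otimes u)\,e_{a,b}(x),
\qquad x\in\cP .
\]
Taking $x\in\M$, we see that $u$, and hence each of its spectral
projections, is an endomorphism of the half-braiding $Y_{a,b}$.
Next take $x$ of grade $1$. Both $u\otimes1_x$ and $1_x\otimes u$ have the
same spectrum as $u$, so this spectrum is invariant under multiplication by
$\zeta^j$. As $\zeta^j$ has order $s_{a,b}$, the unitary $u$ has at least
$s_{a,b}$ distinct eigenvalues.
\end{proof}

\begin{theorem}\label{general}
For the subfactor of $SU(n)_k$ and $(a,b)\in\Omega$, the half-braiding
$Y_{a,b}$ is the direct sum of $s_{a,b}$ mutually inequivalent irreducible
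ones, each of dimension $d_ad_b/s_{a,b}$. The sum of their minimal central
projections is $p_{a,b}/s_{a,b}$. Every irreducible $M_\infty$-$M_\infty$
bimodule of the asymptotic inclusion arises in this way from exactly one
orbit.
\end{theorem}

\begin{proof}
By (\ref{key}), each irreducible summand $Z$ of $Y_{a,b}$ has
$d_Z\ge d_ad_b/s_{a,b}$. There are at least $s_{a,b}$ summands by Lemma
\ref{lower}, and their dimensions add up to $d_ad_b$. So there are exactly
$s_{a,b}$, and each has $d_Z=d_ad_b/s_{a,b}$. Then (\ref{key}) forces
$m_{a,b}^Z=1$ and leaves no room for a term from another orbit. The
remaining claims follow from (\ref{expand}) and Proposition \ref{formula}.
\end{proof}

If $n\mid k$, the field $f=(k/n,\dots,k/n)$ is self-conjugate, so
$(f,f)\in\Omega$, and $s_{f,f}=n$. For this pair, Theorem \ref{general} is
the statement \cite[Assumption 3.14]{EK1} conjectured by Evans and
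Kawahigashi.

\end{document}
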